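\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\arabic*.),itemsep=0pt}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\underline r}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
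\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Dyson Brownian motion on a Jordan curve\\ in the colliding regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guskov, Liu and Viklund constructed Dyson Brownian motion on a rectifiable Jordan curve for $\beta\ge1$ and left the colliding regime $0<\beta<1$ open. We construct the process for every $\beta>0$ on every rectifiable Jordan curve. It solves the defining stochastic differential equation with the drift read as a principal value, and it is the only reversible Markov solution. It is the unique strong solution in the usual sense whenever the singular points of the curve have zero Riesz $\beta$-capacity. This condition is void for $\beta\ge1$, and it holds at every $\beta$ for $C^1$, convex and Weil--Petersson curves. It is also sharp: every compact set of positive capacity contains the singular set of a curve on which the usual equation has no solution.
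\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
Dyson Brownian motion \cite{Dy} is a system of $N$ Brownian particles on the line or the circle with logarithmic repulsion of strength $\beta$. C\'epa and L\'epingle \cite{CL1,CL2} showed that it is well defined for every $\beta>0$, with collisions exactly when $\beta<1$. Zabrodin \cite{Za} suggested a version on a smooth Jordan curve, whose equilibrium is the Coulomb gas on the curve.

Guskov, Liu and Viklund \cite{GLV} made this rigorous. Their main theorem says that for $\beta\ge1$ the equation of motion has a unique strong solution on every rectifiable Jordan curve, and that the particles never meet. They state existence for $0<\beta<1$ as an open problem. The difficulty is that the particles then reach the singularity of a drift which is only measurable.

In this paper we solve that problem. The process always exists, but the theorem of \cite{GLV} does not extend verbatim to any $\beta<1$. We find the exact size of the set of irregular points that it tolerates.

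\subsection{Main results}
\subsubsection*{Existence}
Let $N\ge2$, and let $\gamma:\R\to\mathbb C$ be the $l$-periodic arc-length parametrization of a rectifiable Jordan curve $\Gamma$. Fix a periodic Borel version of $\gamma'$ with $|\gamma'|\equiv1$. Put
\[
D=\{x\in\R^N:x_1<\dots<x_N<x_1+l\},\qquad \rho(x)=\prod_{i<j}|\gamma(x_i)-\gamma(x_j)|^\beta .
\]
The \emph{gaps} of $x$ are the numbers $x_{i+1}-x_i$, where $x_{N+1}=x_1+l$. Let $E$ be the compact quotient of $\overline D$ by the translation $x\mapsto x+(l,\dots,l)$. The Coulomb gas is the probability measure $\mu$ on $E$ proportional to $\rho\,dx$. The equation of \cite{GLV} is
\begin{equation}\label{sde}
dX=dB+b(X)\,dt,\qquad b_i(x)=\tfrac12\partial_i\log\rho(x)=\frac\beta2\sum_{j\ne i}\Re\frac{\gamma'(x_i)}{\gamma(x_i)-\gamma(x_j)},
\end{equation}
where $B$ is Brownian motion in $\R^N$. We set $b=0$ on $\partial D$ and write $L=\frac12\Delta+b\cdot\nabla$.

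\begin{definition}[Solutions]
A continuous adapted process $X$ in $\overline D$ is a \emph{principal value solution} of \eqref{sde} if it spends zero time on $\partial D$ and, for a Brownian motion $B$ of the filtration,
\begin{equation}\label{pv}
X(t)=X(0)+B(t)+\lim_{\delta\to0+}\int_0^t b(X(s))\one_{\{\rho(X(s))>\delta\}}\,ds
\end{equation}
locally uniformly in probability. It is a \emph{solution} if also $\int_0^t|b(X(s))|\,ds<\infty$ almost surely for all $t$.
\end{definition}

Thus a solution is a $\overline D$-valued weak solution in the usual sense. Such a process automatically spends zero time on $\partial D$, by the occupation formula for the gaps.

\begin{theorem}[Existence for all $\beta>0$]\label{thm:exist}
Let $\Gamma$ be a rectifiable Jordan curve and let $\beta>0$. There is a continuous strong Markov process $X$ with infinite lifetime, on a Borel set between $D$ and $\overline D$, with the following properties for every starting point $x\in D$.
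\begin{enumerate}
\item $X=X^x$ is a principal value solution of \eqref{sde}.
\item Almost surely, two gaps never vanish simultaneously. Collisions occur almost surely if $\beta<1$, and never if $\beta\ge1$.
\item The projection of $X$ to $E$ is reversible with respect to $\mu$, and its law at time $t$ tends to $\mu$ in total variation as $t\to\infty$.
\end{enumerate}
Moreover, if the projection of a principal value solution is a reversible Markov process with stationary law $\mu$, then it has the law of the projection of $X$ started from $\mu$.
\end{theorem}
\noindent Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist}.

\begin{remark}
In the language of \cite{GLV}, $X$ is the parametrization process and $(\gamma(X_1),\dots,\gamma(X_N))$ is Dyson Brownian motion on $\Gamma$. For $N\ge3$ the latter determines the projection of $X$ by (2.), so it is strong Markov. For $N=2$ one must also record which gap vanishes at a collision.
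\end{remark}

\begin{remark}\label{rem:energy}
If $\int_\Gamma\int_\Gamma|z-w|^{\beta-1}|dz||dw|<\infty$, then $b\in L^1(\mu)$ and $X^x$ is a solution. This covers all chord-arc curves.
\end{remark}

\subsubsection*{Strong solution}
Consider the kernel
\[
K(s,t)=\partial_s\partial_t\log|\gamma(s)-\gamma(t)|=\Re\frac{\gamma'(s)\gamma'(t)}{(\gamma(s)-\gamma(t))^2},\qquad K^-=\max(-K,0).
\]

\begin{definition}[Singular set]
A point $s_0\in\R/l\mathbb Z$ is \emph{regular} if $|\gamma(s)-\gamma(t)|/|s-t|\to1$ as $s,t\to s_0$, and $K^-$ is integrable near $(s_0,s_0)$. The \emph{singular set} $\Sigma$ consists of the remaining points.
\end{definition}

Every continuity point of the tangent is regular, since $K>0$ near it. The Riesz capacity of a set $S$ is
\[
\capa_\beta S=\sup_\nu\big(2\nu(S)-I_\beta(\nu)\big),\qquad I_\beta(\nu)=\iint|s-t|^{-\beta}\,\nu(ds)\nu(dt),
\]
where $\nu$ runs over finite measures with compact support in $S$. It vanishes on sets of $\sigma$-finite $\beta$-dimensional Hausdorff measure. For $\beta\ge1$ it vanishes on all sets, so the next result contains the theorem of \cite{GLV}.

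\begin{theorem}[Unique strong solution]\label{thm:strong}
Let $\beta>0$ and suppose that $\capa_\beta\Sigma=0$. For every $x\in D$, each principal value solution started at $x$ is a solution, pathwise uniqueness holds, and $X^x$ is the unique strong solution of \eqref{sde}.
\end{theorem}

\begin{corollary}\label{cor}
The conclusion holds for every $\beta>0$ if the tangent of $\Gamma$ has at most countably many discontinuities, in particular if $\Gamma$ is convex or piecewise $C^1$, with cusps allowed. It also holds for every $\beta>0$ if $\Gamma$ is a Weil--Petersson curve.
\end{corollary}
\noindent Both statements are proved in Section~\ref{sec:strong}.

\subsubsection*{Sharpness}
No weaker condition on the size of $\Sigma$ suffices.

\begin{theorem}[Curves without a solution]\label{thm:sharp}
Let $0<\beta<1$ and let $S\subset\R/l\mathbb Z$ be compact with $\capa_\beta S>0$. There is a Jordan curve of length $l$, with $\gamma$ of class $C^\infty$ outside $S$, such that \eqref{sde} has no solution for any $N\ge2$ and any starting point in $D$. There is also a single rectifiable Jordan curve on which this happens for all $\beta\in(0,1)$.
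\end{theorem}
\noindent We prove this in Section~\ref{sec:sharp}. A reflection term does not restore solvability; see Remark~\ref{rem:refl}.

\subsection{Discussion}
\subsubsection*{Earlier work}
On a sufficiently smooth curve, $b$ is a Lipschitz perturbation of the drift on the circle, and the monotone methods of \cite{CL1,CL2} apply. Ma\l ecki \cite{Ma} recently treated a general class of colliding systems. He obtains weak existence for continuous coefficients, and pathwise uniqueness under Lipschitz or Yamada--Watanabe type conditions. Yang and Zhang \cite{YZ} allow measurable drifts for reflected equations in smooth domains, with no singular repulsion. These results do not cover $C^1$ curves. There the perturbation is only continuous in $D$, and it need not be bounded, or even $O(r^{-a})$ for any $a<1$, in terms of the smallest gap $r$. The authors of \cite{GLV} refer to the thesis \cite{Gu} for comments on $\beta<1$; we have not consulted that text.

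The construction of a diffusion from a weight by Dirichlet forms is standard \cite{FOT}; see \cite{ST} for pointwise results. A capacity criterion for collisions in infinite systems appears in \cite{AS}. Our uniqueness proof for reversible solutions uses the time reversal of Lyons and Zheng \cite{LZ} and a planar density lemma in the spirit of \cite{KZ}. The proof of Theorem~\ref{thm:strong} combines the transformation of Zvonkin and Veretennikov \cite{Zv,Ve}, the device of taking the maximum of two solutions (see \cite{LG}), Campanato's iteration, and maximal functions as in \cite{CDL}. The observation that links them is that two nearby particles form an order-preserving system where $K\ge0$.

\subsubsection*{What remains open}
When $\capa_\beta\Sigma>0$, we do not know whether $X$ is always adapted to $B$, nor whether uniqueness in law holds without reversibility. In particular, for a general chord-arc curve we obtain only a weak solution. Theorem~\ref{thm:exist} gives no rate of convergence, whereas \cite{GLV} gives an exponential rate for $C^\infty$ curves and $\beta\ge1$.

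\section{Existence}\label{sec:exist}
\subsection{Dirichlet form and capacity}
Let $E^\circ$ be the image of $D$ in $E$. We identify continuous paths in $E$ with their lifts to $\overline D$. Put
\[
\cE(u,v)=\frac12\int\nabla u\cdot\nabla v\,d\mu,\qquad \cW=\{v\in H^1_{\rm loc}(E^\circ):v,\nabla v\in L^2(\mu)\}.
\]
Since $\rho$ is continuous and positive in $D$, the space $\cW$ is complete for $\cE_1=\cE+(\cdot,\cdot)_{L^2(\mu)}$. Let $\cF\subset\cW$ be the closure of $C^\infty(E)$, the functions smooth up to the boundary. Then $(\cE,\cF)$ is a regular, strongly local Dirichlet form on $E$. It vanishes exactly on the constants, so it is recurrent and irreducible. Since $\rho$ is bounded, $\cF$ contains the unweighted space $H^1(E^\circ)$. We write $R_1$ for the resolvent and use the general theory of \cite{FOT}.

Let $\cM$ be the set where at least two gaps vanish. For compact $S\subset\R/l\mathbb Z$, let $\cC(S)$ be the set where two particles coincide at a point of $S$.

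\begin{lemma}\label{lem:cap}
The set $\cM$ has zero $\cE$-capacity. If $\beta<1$, then:
\begin{enumerate}
\item if $\capa_\beta S=0$, then $\cC(S)$ has zero $\cE$-capacity;
\item if $\capa_\beta S>0$, and $|\gamma(s)-\gamma(t)|\ge c|s-t|$ with a fixed $c>0$ for all sufficiently short intervals $[s,t]$ that meet $S$, then $\cC(S)$ has positive $\cE$-capacity.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\cM$ has codimension two, so its $H^1$-capacity is already zero. For the rest we may assume that $S$ lies in a short interval and consider the gap $r=x_2-x_1$.

$1^\circ.$ If $\capa_\beta S=0$, there are $f_n\in C_0^\infty(\R)$ with $f_n\ge1$ near $S$ and $f_n\to0$ in $H^{(1-\beta)/2}(\R)$; see \cite{AH}. Let $\eta$ be a mollifier and $F_n(s,r)=\int f_n(s+rt)\eta(t)\,dt$. Plancherel's theorem gives
\[
\int_0^l\!\int_\R(F_n^2+|\nabla F_n|^2)\,r^\beta\,ds\,dr\le C\|f_n\|^2_{H^{(1-\beta)/2}}.
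\]
Since $\rho\le Cr^\beta$, the functions $F_n(x_1,r)$, multiplied by a fixed cutoff, prove (1.).

$2^\circ.$ Let $\nu$ be a probability measure on $S$ with $I_\beta(\nu)<\infty$. Let $v\in C^\infty(E)$ satisfy $v\ge1$ on $\cC(S)$. Fix $x_3,\dots,x_N$ in a small cube, away from $S$ and from each other. For $s\in S$ and a small fixed $r_0$, integration along rays from $(s,s)$ gives
\[
1\le C\iint_{x_1<s<x_2,\ r<r_0}(|v|+|\nabla v|)\,r^{-1}\,dx_1dx_2 .
\]
In this region $\rho\ge c'r^\beta$. Integrate over $\nu(ds)$ and over the cube, and apply the Cauchy--Schwarz inequality:
\[
1\le C\,\cE_1(v,v)\iint_{x_1<x_2}\nu([x_1,x_2])^2r^{-2-\beta}\,dx_1dx_2\le C\,\cE_1(v,v)\,I_\beta(\nu).\qedhere
\]
\end{proof}

\subsection{Construction of the process}
\begin{proof}[Proof of Theorem~\ref{thm:exist}, parts (1.)--(3.)]
$1^\circ.$ \emph{Starting points.} The form defines a conservative $\mu$-symmetric diffusion $(\PP_y)$ on $E\setminus\mathcal N$, where $\mathcal N$ is a Borel set of zero capacity that is never visited.

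Let $\zeta$ be the hitting time of $\partial D$. The drift is locally bounded in $D$. By Girsanov's theorem, \eqref{sde} has a unique law $\mathbb Q_x$ up to time $\zeta$ for each $x\in D$. This family is strong Markov, and the law of $X(t)$ on $\{t<\zeta\}$ is absolutely continuous. The generator of $\cE$ acts as $L$ on $C_0^\infty(E^\circ)$. After enlarging $\mathcal N$, we may therefore assume that $\PP_y=\mathbb Q_y$ up to time $\zeta$ for all $y\in E^\circ\setminus\mathcal N$.

For $x\in D$ and $t>0$, define a measure on $\{\zeta>t\}$ by following $\mathbb Q_x$ until time $t$ and $\PP_{X(t)}$ afterwards. By the Markov property these measures are consistent. As $t\downarrow0$ they increase to a probability measure $\PP_x$, which is the old one if $x\notin\mathcal N$. Under $\PP_x$ the path avoids $\mathcal N$ at all positive times.

The enlarged family is strong Markov. Indeed, for a stopping time $\tau$ the property is inherited from $(\PP_y)$ on each event $\{\tau\wedge\zeta>t\}$, and on $\{\tau=0\}$ it is Blumenthal's law for $\mathbb Q_x$. By construction,
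\begin{equation}\label{transfer}
\text{on }\{\zeta>t\},\text{ the law of }X(t+\cdot)\text{ under }\PP_x\text{ is absolutely continuous with respect to }\PP_\mu .
\end{equation}

$2^\circ.$ \emph{The equation.} Let $\chi_\delta=(1-\delta/\rho)_+$. For $f\in C^\infty(E)$ put
\[
L_\delta f=\frac1{2\rho}\dv(\rho\chi_\delta\nabla f)=\frac12\chi_\delta\Delta f+\one_{\{\rho>\delta\}}\,b\cdot\nabla f,\qquad f_\delta=R_1(f-L_\delta f).
\]
The function $L_\delta f$ is bounded. Integration by parts gives
\[
\cE_1(f-f_\delta,v)=\frac12\int(1-\chi_\delta)\nabla f\cdot\nabla v\,d\mu,\qquad v\in\cF,
\]
so $f_\delta\to f$ in $\cF$. Under $\PP_\mu$ the process
\[
f_\delta(X(t))-f_\delta(X(0))-\int_0^t(f_\delta-f+L_\delta f)(X(s))\,ds
\]
is the martingale part of $f_\delta(X)$. Convergence in $\cF$ implies convergence of $f_\delta(X)$ and of its martingale part, locally uniformly in probability \cite[Sections 5.1--5.2]{FOT}. Hence
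\[
M^f(t)=f(X(t))-f(X(0))-\lim_{\delta\to0}\int_0^tL_\delta f(X(s))\,ds
\]
is a continuous martingale, and $d\langle M^f,M^g\rangle=\nabla f\cdot\nabla g\,(X)\,dt$.

On a small ball of $E$, each coordinate $x_i$ agrees with some $f\in C^\infty(E)$ up to a constant. Patching along exit times from such balls and using L\'evy's characterization, we obtain \eqref{pv} under $\PP_\mu$. No time is spent on $\partial D$, because $\mu$ does not charge it. Both facts pass to $\PP_x$ by \eqref{transfer}, since \eqref{sde} holds before $\zeta$.

$3^\circ.$ \emph{Ergodicity and collisions.} By irreducibility and the spectral theorem, the semigroup converges strongly to the projection on constants, in $L^2(\mu)$ and hence in $L^1(\mu)$. The law of $X^x(1)$ is absolutely continuous by \eqref{transfer}. This gives (3.).

Again by \eqref{transfer}, $X^x$ avoids every subset of $\partial D$ of zero capacity. By ergodicity it almost surely hits every compact set of positive capacity. In particular it avoids $\cM$. For $\beta\ge1$, $\zeta=\infty$ by \cite{GLV}.

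Let $\beta<1$. At almost every point $\gamma$ has a derivative of modulus one. By Egorov's theorem, the chord condition in Lemma~\ref{lem:cap}(2.) holds on some compact set of positive length. Such a set has positive Riesz capacity, so collisions occur.
\end{proof}

\subsection{Uniqueness of the reversible solution}
\begin{lemma}\label{lem:HW}
For every rectifiable Jordan curve and every $\beta>0$, we have $\cF=\cW$.
\end{lemma}
\begin{proof}
$1^\circ.$ Let $Q\subset\R^2$ be a half-disc, and let $\varrho$ be bounded, continuous and positive on $Q$. We claim that every bounded $v\in H^1_{\rm loc}(Q)$ with $\nabla v\in L^2(\varrho)$ is a limit of functions in $H^1(Q)$ for the weighted Sobolev norm.

The gradients of $H^1_{\rm loc}(Q)$ functions that lie in $L^2(\varrho)$ form a closed subspace of it. Let $\nabla u$ in this subspace be orthogonal to $\nabla H^1(Q)$. Then $\varrho\nabla u$, extended by zero, is a divergence-free field in $L^2(\R^2)$. It therefore equals $\nabla^\perp\psi$ for some $\psi\in H^1(\R^2)$ that vanishes outside $\overline Q$. In $Q$ we have $\dv(\varrho^{-1}\nabla\psi)=0$, so there $\psi$ is continuous and obeys the maximum principle.

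Suppose that $\psi=2c>0$ at some point of $Q$. The component of $\{\psi>c\}$ containing that point accumulates at some $p\in\partial Q$. Every small circle about $p$ then contains an arc on which $\psi>c$ and an arc on which $\psi=0$. This gives
\[
\int|\nabla\psi|^2\ge\int_{0+}\frac{c^2}{2\pi t}\,dt=\infty,
\]
which is impossible. The same applies to $-\psi$, so $\nabla u=0$.

Consequently there are $v_n\in H^1(Q)$ with $\nabla v_n\to\nabla v$ in $L^2(\varrho)$. After adding constants and truncating at $\pm\|v\|_\infty$, they converge to $v$ in $L^2(\varrho)$ and have bounded weighted energy. Mazur's lemma proves the claim.

$2^\circ.$ Let $v\in\cW$. By truncation we may assume that $v$ is bounded. Since $\cM$ has zero $H^1$-capacity, we may also assume that $v$ vanishes near $\cM$. A partition of unity reduces matters to $v$ supported near a point where only one gap vanishes, say $x_2-x_1$.

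Near that point, $\rho$ is comparable to $\varrho=|\gamma(x_1)-\gamma(x_2)|^\beta$. Expand $v$ in a Fourier series in $x_3,\dots,x_N$ on a small cube. The series converges in the weighted norm, and $1^\circ$ applies to each coefficient. After multiplication by a cutoff, we obtain approximations to $v$ in $H^1(E^\circ)\subset\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}, uniqueness]
Let $Y$ be a reversible Markov principal value solution with stationary law $\mu$. Its Dirichlet form is
\[
\cE'(v,v)=\lim_{t\to0}\frac1{2t}\EE\big[(v(Y(t))-v(Y(0)))^2\big],
\]
with domain $\cF'$. Fix $t>0$. For a functional of the path on $[0,t]$, a hat denotes the same functional of the reversed path.

For a smooth vector field $F$ with compact support in $E^\circ$, let $M=\int_0^tF(Y)\cdot dB$. The Stratonovich integral $\int_0^tF(Y)\circ dY$ changes sign under time reversal. Hence
\begin{equation}\label{LZ}
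M+\hat M=-\int_0^t\rho^{-1}\dv(\rho F)(Y(s))\,ds .
\end{equation}
By approximation, this also holds for Lipschitz $F$ with compact support in $E^\circ$.

For $v\in\cF'$ we have $\EE[v(Y(0))M]=\EE[v(Y(t))\hat M]=0$, so
\[
\EE\big[(v(Y(t))-v(Y(0)))M\big]=-\EE\Big[v(Y(t))\int_0^t\rho^{-1}\dv(\rho F)(Y(s))\,ds\Big].
\]
Divide by $t$, apply the Cauchy--Schwarz inequality, and let $t\to0$. We get
\[
\Big|\int v\,\rho^{-1}\dv(\rho F)\,d\mu\Big|^2\le2\,\cE'(v,v)\,\|F\|_{L^2(\mu)}^2 .
\]
Thus $\cF'\subset\cW$, and $\cE\le\cE'$ on $\cF'$.

Next take $F=\chi_\delta\e_i$ in \eqref{LZ}, where $\e_i$ is the $i$-th unit vector, and let $\delta\to0$. Comparison with \eqref{pv} gives $Y(t)-Y(0)=\frac12(B(t)-\hat B(t))$. For $f\in C^\infty(E)$, Taylor's formula then yields
\[
f(Y(t))-f(Y(0))=\tfrac12\nabla f(Y(0))\cdot B(t)-\tfrac12\nabla f(Y(t))\cdot\hat B(t)+O(|B(t)|^2+|\hat B(t)|^2).
\]
The $L^2$ norm of the right-hand side is at most $\sqrt t\,\|\nabla f\|_{L^2(\mu)}+O(t)$. Hence $\cE'(f,f)\le\cE(f,f)$. As $\cE'$ is closed, $\cF\subset\cF'$ and $\cE'\le\cE$ on $\cF$. By Lemma~\ref{lem:HW} the two forms coincide, and so do the semigroups.
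\end{proof}

\section{Strong solution}\label{sec:strong}
For $\beta\ge1$, Theorem~\ref{thm:strong} is the result of \cite{GLV}, because a principal value solution solves \eqref{sde} until the first collision. From now on $0<\beta<1$. We put $\kappa=\beta^2/16$ and fix a sufficiently small $\eps=\eps(\beta,N)>0$.

Call an open interval $J$ \emph{good} if $K^-\in L^1(J^2)$ and $|\gamma(s)-\gamma(t)|\ge(1-\eps^2)|s-t|$ for $s,t\in J$. Let $S$ be a closed set such that every point outside $S$ lies in a good interval. Let $\cB=\cM\cup\cC(S)$, and let $\sigma$ be the hitting time of $\cB$.

\begin{proposition}\label{prop:local}
Let $X,Y$ be principal value solutions started at $x\in D$, with the same filtration and the same Brownian motion. Almost surely, $\int_0^t|b(X(s))|\,ds<\infty$ and $X(t)=Y(t)$ for all $t<\sigma(X)$.
\end{proposition}

The proof is local. Let $x^*\in\partial D\setminus\cB$. After a cyclic relabelling, $x_1^*=x_2^*$ lies in a good interval $J$ and no other gap vanishes. Let $O$ be the intersection of $\overline D$ with a small closed cube about $x^*$ that misses $\cB$. We shrink the cube finitely many times below. Write $r=x_2-x_1\le1$. Near $O$ we have
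\begin{equation}\label{factor}
\rho=r^\beta\phi(x_1,x_2)\psi(x),\qquad1-\eps\le\phi\le1,\qquad|\nabla\phi|\le C/r,
\end{equation}
with $\log\psi$ Lipschitz. Also $b=b^0+b^1$, where $b^0=\frac\beta2\nabla\log|\gamma(x_1)-\gamma(x_2)|$. Each component $b^1_i$ is bounded, and Lipschitz in all variables other than $x_i$. Finally,
\[
|b|\le C/r,\qquad\partial_2b_1^0=\partial_1b_2^0=\tfrac\beta2K(x_1,x_2).
\]
A \emph{visit} is an interval between two bounded stopping times during which the processes under consideration stay in $O$.

\subsection{Time spent near a collision}
\begin{lemma}\label{lem:gap}
Let $Y$ be a continuous adapted process that spends zero time on $\partial D$ and satisfies \eqref{sde} while in $D$. Then $\int r(Y)^{-1-\beta/2}dt<\infty$ almost surely over every visit.
\end{lemma}
\begin{proof}
We correct $r$ so that it behaves like a Bessel process. Put
\[
m=\frac{\gamma(x_2)-\gamma(x_1)}r,\qquad T=\frac6{r^3}\int_{x_1}^{x_2}(t-x_1)(x_2-t)\gamma'(t)\,dt,\qquad q=r\Big(1+\frac\beta{12}(1-|T|^2)\Big).
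\]
These functions are locally $C^{1,1}$ on $\{r>0\}$, except for $m$, which we do not differentiate. The mean of $|\gamma'-m|^2$ over $[x_1,x_2]$ is $1-|m|^2\le2\eps^2$. Subtracting a constant from $\gamma'$ subtracts the same constant from $T$. Taking that constant to be the value of $m$ at the point considered, we find
\[
T=m+O(\eps),\qquad\nabla T=O(\eps/r),\qquad\Delta T=6r^{-2}\big(\gamma'(x_1)+\gamma'(x_2)-2m\big)+O(\eps/r^2).
\]
Let $h=\Re\big(\overline m\,(\gamma'(x_1)+\gamma'(x_2))\big)$. If the cube is small, then
\[
Lr=b_2-b_1=\frac{\beta h}{2r}+O(\eps/r),\qquad\Delta|T|^2=\frac{12(h-2)}{r^2}+O(\eps/r^2).
\]
The terms containing $h$ cancel in $Lq$, and
\[
q=r(1+O(\eps)),\qquad|\nabla q|^2=2+O(\eps),\qquad Lq=\frac{\beta+O(\eps)}r .
\]
For $a=1-\beta/2$ this gives $Lq^a=a(\beta/2+O(\eps))\,r^{-1-\beta/2}\ge c\,r^{-1-\beta/2}$.

Choose smooth convex $g_n$ that vanish near $0$ and satisfy $g_n'\uparrow1$ on $(0,\infty)$. The function $g_n(q^a)$ is $C^{1,1}$ and vanishes near $\{r=0\}$, so It\^o's formula applies to it. It gives $\EE\int g_n'(q^a)\,Lq^a(Y)\,dt\le\sup_Oq^a$. Let $n\to\infty$.
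\end{proof}

Since $|b|\le C/r$ in $O$, this proves the first assertion of Proposition~\ref{prop:local}. In particular, principal value solutions satisfy \eqref{sde} in the usual sense before $\sigma$.

\begin{lemma}\label{lem:ito}
Suppose that during a visit $dZ=dB+g\,dt$, and that a continuous adapted process $\ur$ satisfies
\[
0\le\ur\le r(Z),\qquad|g|\le C/\ur,\qquad\int\ur^{-1-\kappa}dt<\infty .
\]
Let $u$ be $C^1$ on the part of a neighborhood of $O$ where $r>0$. Assume that $|\nabla u|\le Cr^{-\kappa}$, and that $|\Delta u|\le Cr^{-1-\kappa}$ in the sense of distributions. Then $u$ extends continuously to $O$, and $du(Z)=\nabla u(Z)\cdot dZ+\frac12\Delta u(Z)\,dt$.
\end{lemma}
\begin{proof}
The gradient bound gives the extension. Mollify $u$ at scale $\delta$ and shift it by $2\delta$ in the direction of increasing $r$. The resulting functions are smooth on $O$ and obey the same bounds. They converge to $u$ uniformly, their gradients converge pointwise on $\{r>0\}$, and their Laplacians converge almost everywhere.

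The drift of $Z$ is bounded while $\ur$ is bounded below. By Girsanov's theorem, $Z$ therefore spends zero time in any Lebesgue null set. Now pass to the limit in It\^o's formula by dominated convergence.
\end{proof}

\subsection{Gradient estimates}
By a \emph{weak solution} of $Lu=f$ near $x^*$ we mean a function $u$, locally in the closure of the smooth functions for the weighted Sobolev norm, such that
\[
\int\rho\,\nabla u\cdot\nabla\eta=-2\int\rho f\eta
\]
for all smooth $\eta$ supported near $x^*$. The test functions need not vanish on $\{r=0\}$.

\begin{lemma}\label{lem:grad}
If the cube is small, the following hold in a neighborhood of $O$.
\begin{enumerate}
\item If $f$ is bounded on $E$, then $u=R_1f$ satisfies $|\nabla u|\le C_f\,r^{-\kappa}$.
\item There is a weak solution of $Lu=0$ with $|\nabla u|\le Cr^{-\kappa}$ and $\partial_1u,\partial_2u\ge c\,r^\kappa$.
\end{enumerate}
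\end{lemma}
\begin{proof}
Rescale a small ball about $x^*$ to have radius $4$, so that \eqref{factor} holds with $|\nabla\log\psi|\le\eps$. Let $z$ be a point of the face $\{r=0\}$ within distance $2$ of the center, and normalize $\psi(z)=1$. Let $B_R$ be the half-ball of radius $R\le1$ about $z$. Let $\|\cdot\|_R$ be the $L^2$ norm for the probability measure on $B_R$ proportional to $r^\beta dx$. Constants in $1^\circ$--$3^\circ$ depend only on $\beta$ and $N$.

$1^\circ.$ \emph{The model equation.} Let $v_0$ be a weak solution in $B_R$ for the weight $r^\beta$, with zero right-hand side. Then $\nabla v_0(z)$ is tangent to the face, and
\begin{equation}\label{model}
|\nabla v_0(x)-\nabla v_0(z)|\le C\,|x-z|\,R^{-1}\|\nabla v_0\|_R,\qquad x\in B_{R/2}.
\end{equation}
Indeed, the even reflection of $v_0$ solves the equation with the $A_2$ weight $|r|^\beta$, and so do all its tangential derivatives. These are bounded on smaller balls, by Caccioppoli's inequality and the local boundedness theorem of \cite{FKS}. In the normal coordinate $y$ the equation gives
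\[
\partial_yv_0=-y^{-\beta}\int_0^yt^\beta\Delta_{\rm tan}v_0\,dt=O(y).
\]
The same holds for the tangential derivatives of $v_0$, and \eqref{model} follows.

$2^\circ.$ \emph{One step.} Let $u$ be a weak solution of $Lu=f$. Write a tangential vector as $p=a(\e_1+\e_2)+p'$, with $p'$ in the span of $\e_3,\dots,\e_N$. The field $r^\beta(a(\e_1+\e_2)+\phi p')$ is divergence-free and has no flux through the face. Hence $v=u-p\cdot x$ satisfies, weakly,
\begin{equation}\label{veq}
\dv(\rho\nabla v+r^\beta G)=2\rho f,\qquad G=(\phi\psi-1)\,a(\e_1+\e_2)+\phi(\psi-1)p' .
\end{equation}
On $B_R$ we have $|G|\le C\eps(|a|+R|p'|)$.

Let $v_0$ solve the model equation and agree with $v$ on the spherical part of $\partial B_R$. Then $\|\nabla v_0\|_R\le\|\nabla v\|_R$. Test both equations with $v-v_0$, and use the Poincar\'e inequality in the direction $\e_1+\e_2$. This gives
\[
\|\nabla(v-v_0)\|_R\le C\eps\big(\|\nabla v\|_R+|a|+R|p'|\big)+CR\|f\|_\infty .
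\]
Let $R_k=\theta^k$. Let $p_k=a_k(\e_1+\e_2)+p_k'$ be the tangential vector that minimizes $\omega_k=\|\nabla u-p_k\|_{R_k}$. Choose $\theta\le1/2$ small, and then $\eps$ small. Comparing $p_{k+1}$ with $p_k+\nabla v_0(z)$ and using \eqref{model}, we obtain
\begin{equation}\label{iter}
\omega_{k+1}\le\tfrac12\omega_k+C\eps(|a_k|+R_k|p_k'|)+CR_k\|f\|_\infty,\qquad|p_{k+1}-p_k|\le C\omega_k .
\end{equation}

$3^\circ.$ \emph{Pointwise bound.} Let $x$ lie on the normal through $z$, at a distance $y\in[R_{k+1}/2,R_k/2]$ from the face. On the ball of radius $y/2$ about $x$, equation \eqref{veq} is uniformly elliptic, with coefficients that are Lipschitz at scale $R_k$. There $R_k|\nabla G|\le C(|a_k|+R_k|p_k'|)$. By interpolation, the scaled $C^{1/2}$ norm of $G$ is at most $C\sqrt\eps\,(|a_k|+R_k|p_k'|)$. The interior estimate \cite[Theorems 8.17 and 8.32]{GT} gives
\begin{equation}\label{point}
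|\nabla u(x)-p_k|\le C\big(\omega_k+\sqrt\eps\,(|a_k|+R_k|p_k'|)+R_k\|f\|_\infty\big).
\end{equation}

$4^\circ.$ \emph{Proof of (1.).} The function $R_1f$ is a weak solution with the bounded right-hand side $R_1f-f$. With $C$ as in \eqref{iter}, the numbers $t_k=|p_k|+2C\omega_k$ satisfy $t_{k+1}\le(1+C'\eps)t_k+C_fR_k$. For small $\eps$ this gives $t_k\le C_fR_k^{-\kappa}$. Now apply \eqref{point}.

$5^\circ.$ \emph{Proof of (2.).} Solve $Lu=0$ in the half-ball of radius $4$, with $u=x_1+x_2$ on its spherical boundary. Testing \eqref{veq} with $v=u-x_1-x_2$ gives $\omega_0+|a_0-1|+|p_0'|\le C\eps$. For small $\eps$, induction using \eqref{iter} gives
\[
\omega_k\le\sqrt\eps\,a_k,\qquad R_k|p_k'|\le a_k,\qquad|a_{k+1}/a_k-1|\le C\sqrt\eps .
\]
By \eqref{point}, both $\partial_1u(x)$ and $\partial_2u(x)$ equal $a_k(1+O(\sqrt\eps))\ge cR_k^\kappa$. The upper bound follows as in $4^\circ$.
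\end{proof}

The functions in Lemma~\ref{lem:grad} satisfy $|\Delta u|\le C+2|b||\nabla u|\le Cr^{-1-\kappa}$, so Lemma~\ref{lem:ito} applies to them.

\begin{lemma}\label{lem:occ}
Let $Y$ be a principal value solution started in $D$, and let $0\le F\in L^1(\mu)$. Almost surely, $\int_{t_0}^tF(Y(s))\,ds<\infty$ for all $0<t_0<t<\sigma$.
\end{lemma}
\begin{proof}
Let $F_n=F\wedge n$, and let $u_n$ be the version of $R_1F_n$ that is continuous in $D$. By Lemmas~\ref{lem:gap}--\ref{lem:grad},
\[
e^{-t}u_n(Y(t))+\int_0^te^{-s}F_n(Y(s))\,ds
\]
is a nonnegative local martingale on $[0,\sigma)$. Hence, on $\{t_0<\zeta\}$, the conditional expectation of $\int_{t_0}^\sigma e^{t_0-s}F(Y(s))\,ds$ given the past at time $t_0$ is at most $\sup_nu_n(Y(t_0))$. This is finite, because $\sup_nu_n\in L^1(\mu)$ and the law of $Y(t_0)$ on $\{t_0<\zeta\}$ is absolutely continuous. Let $t_0\downarrow0$ along a sequence.
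\end{proof}

\subsection{Pathwise uniqueness}
\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\tau=\inf\{t:X(t)\ne Y(t)\}$. Pathwise uniqueness holds for bounded measurable drifts \cite{Ve}. So $\tau\ge\zeta>0$, and the two paths cannot separate at a point of $D$. Countably many sets $O$ cover $\partial D\setminus\cB$ by their relative interiors. It therefore suffices to show that $X=Y$ throughout a visit that begins at time $\tau$. Put
\[
\ur=\min(r(X),r(Y)),\qquad d=\sum_{i=1}^N|X_i-Y_i| .
\]

$1^\circ.$ \emph{The colliding pair.} Define
\[
X^+=(X_1\vee Y_1,X_2\vee Y_2,X_3,\dots,X_N),\qquad X^-=(X_1\wedge Y_1,X_2\wedge Y_2,X_3,\dots,X_N).
\]
These points lie in $O$, and $r(X^\pm)\ge\ur$. Since $X-Y$ is absolutely continuous, $dX^\pm=dB+g^\pm dt$. Here $g_i^\pm=b_i(P)$, where $P\in\{X,Y\}$ is the solution from which the $i$-th coordinate is taken. For $j\ge3$ we have $|g_j^\pm-b_j(X^\pm)|\le Cd$. For $i=1$,
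\[
g_1^\pm-b_1(X^\pm)=-\frac\beta2\int_{P_2}^{X_2^\pm}K(P_1,t)\,dt+O(d).
\]
Since $X_2^-\le P_2\le X_2^+$, it follows that
\begin{equation}\label{onesided}
\pm\big(g_1^\pm-b_1(X^\pm)\big)\le C(1+\alpha)\,d,
\end{equation}
where $\alpha$ is the mean of $K^-(P_1,\cdot)$ between $P_2$ and $X_2^\pm$. The same holds for $i=2$ with the indices exchanged. Let $A$ be the sum of these four means.

Take $u$ from Lemma~\ref{lem:grad}(2.) and put $\Phi=u(X^+)-u(X^-)$. Along the segment from $X^-$ to $X^+$ the gap is at least $\ur$, so
\[
\Phi\ge c\,\ur^\kappa\big(|X_1-Y_1|+|X_2-Y_2|\big).
\]
By Lemma~\ref{lem:ito}, the drift of $u(X^\pm)$ is $\nabla u(X^\pm)\cdot(g^\pm-b(X^\pm))$. As $\partial_1u$ and $\partial_2u$ are positive, \eqref{onesided} shows that the drift of $\Phi$ is at most $C\ur^{-\kappa}(1+A)\,d$.

$2^\circ.$ \emph{The other particles.} Let $j\ge3$. The function $b_j=b_j^1$ is defined on a full ball of $\R^N$ about $x^*$. On such a ball, solve
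\[
\tfrac12\Delta v+b_j\,\partial_jv=0,\qquad v=x_j\text{ on the boundary}.
\]
If the ball is small, the $W^{2,p}$ estimate \cite[Chapter 9]{GT} gives $\frac12\le\partial_jv\le2$. For $k\ne j$, the derivative $\partial_kb_j$ is bounded, so difference quotients give $\partial_kv\in W^{2,p}_{\rm loc}$ for all finite $p$. Thus all second derivatives other than $\partial_j^2v$ are locally bounded. By the equation, $\partial_j^2v$ is locally bounded too. Hence $v$ is $C^{1,1}$ near $O$.

Let $X^{(j)}$ be $X$ with its $j$-th coordinate replaced by $Y_j$, and put $\Psi_j=v(X)-v(X^{(j)})$. Then $|\Psi_j|$ is comparable to $|X_j-Y_j|$. The drift of $\Psi_j$ is
\[
\sum_{k\ne j}b_k(X)\big(\partial_kv(X)-\partial_kv(X^{(j)})\big)-\big(b_j(Y)-b_j(X^{(j)})\big)\partial_jv(X^{(j)})=O(d/\ur).
\]
Also $d\langle\Psi_j\rangle\le C\Psi_j^2\,dt$, so $\Psi_j$ has no local time at $0$. Therefore the drift of $|\Psi_j|$ is $O(d/\ur)$ as well.

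$3^\circ.$ \emph{Gronwall's argument.} The process $\Theta=\Phi+\sum_{j\ge3}|\Psi_j|$ starts at $0$ and satisfies $\Theta\ge c\,\ur^\kappa d$. Its drift is at most $H\Theta$, where
\[
H=C\,\ur^{-2\kappa}(\ur^{-1}+A).
\]
If $\int H\,dt<\infty$, then $\Theta\exp(-\int H\,dt)$ is a nonnegative local supermartingale started at $0$. It vanishes, so $X=Y$. The term $\ur^{-1-2\kappa}$ is integrable by Lemma~\ref{lem:gap}. It remains to treat $\ur^{-2\kappa}\alpha$, and by symmetry we take $i=1$.

Let $K^*(x)$ be the Hardy--Littlewood maximal function of $\one_JK^-(x_1,\cdot)$, evaluated at $x_2$. Since $|K(s,t)|\le C|s-t|^{-2}$ on $J^2$, we have
\[
\alpha\le K^*(P),\qquad\alpha\le\frac C{r(P)\,\ur}\le\frac C{\ur^2}.
\]
If $\alpha\le\ur^{-1-\beta/4}$, then $\ur^{-2\kappa}\alpha\le\ur^{-1-\beta/2}$, which is integrable. Otherwise $r(P)\le C\ur^{\beta/4}$, and
\[
\ur^{-2\kappa}\alpha\le C\,\ur^{-4\kappa}K^*(P)^{1-\kappa}\le C\,r(P)^{-\beta}K^*(P)^{1-\kappa}.
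\]
Kolmogorov's inequality for the maximal function gives
\[
\int_Or^{-\beta}(K^*)^{1-\kappa}d\mu\le C\int_J\|K^-(s,\cdot)\|_{L^1(J)}^{1-\kappa}\,ds<\infty .
\]
Lemma~\ref{lem:occ}, applied to $X$ and to $Y$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $S$ be the set of points that lie in no good interval. It is closed and contained in $\Sigma$. By Lemma~\ref{lem:cap}, $X^x$ never hits $\cB$, so it is a solution by Proposition~\ref{prop:local}.

The construction of Yamada and Watanabe \cite{YW} realizes any other principal value solution together with $X^x$, with a common filtration and Brownian motion. By Proposition~\ref{prop:local} the two agree forever. So every principal value solution avoids $\cB$, and the proposition gives pathwise uniqueness. The Yamada--Watanabe theorem shows that the solution is strong.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
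Countable sets have zero capacity, which gives the first statement. A Weil--Petersson curve satisfies $\gamma'\in H^{1/2}$ by \cite{Bi}. Let $m$ be the mean of $\gamma'$ over a short interval $[s,t]$. Then
\[
1-|m|^2\le\frac12\iint_{[s,t]^2}\frac{|\gamma'(y)-\gamma'(y')|^2}{|y-y'|^2}\,dy\,dy'\longrightarrow0\qquad\text{as }t-s\to0 .
\]
Moreover, $K(s,t)>0$ when $\gamma'(s)$ and $\gamma'(t)$ are both within $1/4$ of $m$. Hence
\[
K^-(s,t)\le\frac C{(t-s)^3}\int_s^t\big(|\gamma'(s)-\gamma'(y)|^2+|\gamma'(t)-\gamma'(y)|^2\big)\,dy .
\]
The integral of the right-hand side is at most $C\|\gamma'\|_{H^{1/2}}^2$. So $\Sigma$ is empty.
\end{proof}

\section{Curves without a solution}\label{sec:sharp}
We first construct an arc on which two particles accumulate a large amount of drift with probability bounded below. We then place small copies of it around $S$ at infinitely many scales.

\subsection{A crumpled arc}
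Fix $\lambda<1/2$ with $4\lambda^{1+\beta}>1$, which is possible because $\beta<1$. Put $a=(1-2\lambda)/4$. For two particles $x_1<0<x_2$ we use the coordinates $(\xi,y)=(-x_1,x_2)$. In these coordinates let
\[
\Omega=(\tfrac12,\tfrac52)^2,\qquad\Omega_0=\Omega\setminus[1-\tfrac a2,2+\tfrac a2]^2 .
\]
We write $\varrho=|\gamma(x_1)-\gamma(x_2)|^\beta$ and $L^0=\frac12\Delta+b^0\cdot\nabla$. Let $\tau_\Omega$ be the exit time from $\Omega$.

\begin{lemma}\label{lem:arc}
There is $c_0=c_0(\beta,\lambda)\in(0,1)$ with the following property. For every $\ell\in(0,1]$ there is $\vartheta\in C_0^\infty((-4,4))$ with $|\vartheta|<\pi/2$ such that the arc with $\gamma'=e^{i\vartheta}$ satisfies:
\begin{enumerate}
\item $|\gamma(x_1)-\gamma(x_2)|\ge c_0$ on $\overline{\Omega_0}$ and on $\{\xi=\frac12,\ y\ge\frac52\}$;
\item there is a set $H\subset\Omega_0$ of area at least $c_0$, from each point of which the diffusion generated by $L^0$ satisfies
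\[
\PP\Big[\int_0^{\tau_\Omega}(\ell^2+\ell|b^0|)\,dt\ge c_0\Big]\ge c_0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Constants depend only on $\beta$ and $\lambda$.

$1^\circ.$ \emph{The arc.} Consider the two-piece Cantor construction in $[1,2]$ with ratio $\lambda$. At level $k$ it has $2^k$ intervals of length $\lambda^k$. Choose $k_0$ with $(4\lambda^{1+\beta})^{-k_0}\le\ell$. Let $f$ be the distance to the set consisting of $0$, $3$ and the endpoints of the level $k_0$ intervals.

The path $t\mapsto i\operatorname{sgn}(t)f(|t|)$, for $|t|\le3$, has unit speed and tangent angle $\pm\pi/2$. Extend this angle by zero, multiply it by $1-\eta$, and mollify it at scale $\eta$. Call the result $\vartheta$. The arc is a smooth graph over the real axis. As $\eta\to0$,
\[
\gamma(x_2)-\gamma(x_1)\to i\big(f(\xi)+f(y)\big)\quad\text{uniformly on }\overline\Omega,
\]
and $\gamma'\to\pm i$ uniformly away from the corners of the limiting path. We take $\eta$ sufficiently small in terms of $k_0$. Then (1.) holds.

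$2^\circ.$ \emph{A Hardy inequality.} A square of level $k$ is a product $P=I\times I'$ of two level $k$ intervals. There are $4^k$ of them. Put
\[
F_P=\big(\sup I+\tfrac a2\lambda^k,\ \sup I+a\lambda^k\big)\times I' .
\]
For $k<k_0$, let $G_P$ be the open $a\lambda^k$-neighborhood of $P$, with the closed $\frac a2\lambda^{k+1}$-neighborhoods of its four children removed. Neighborhoods are taken in the maximum norm.

The sets $G_P$ are similar connected Lipschitz domains, and those of the same level are disjoint. Each $G_P$ contains $F_P$, and $F_{P'}$ for every child $P'$. On $G_P$ we have $\varrho\ge c\lambda^{k\beta}$. If $P$ has level $k_0$, then on $F_P$ we have $\varrho\ge c\lambda^{k_0\beta}$ and $|b^0|\ge c\lambda^{-k_0}$.

Given $w\in H^1_{\rm loc}(\Omega)$, let $m_k$ be its mean over the union of the level $k$ sets $F_P$. All integrals in this step are over $[1-a,2+a]^2$. The Poincar\'e inequality on each $G_P$, followed by the Cauchy--Schwarz inequality, gives
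\[
|m_{k+1}-m_k|^2\le C(4\lambda^\beta)^{-k}\int|\nabla w|^2\varrho,\qquad m_{k_0}^2\le C(4\lambda^{1+\beta})^{-k_0}\int|b^0|w^2\varrho .
\]
Since $4\lambda^\beta>1$, summation yields
\begin{equation}\label{hardy}
m_0^2\le C\int\big(|\nabla w|^2+\ell|b^0|w^2\big)\varrho .
\end{equation}

$3^\circ.$ \emph{Proof of (2.).} Let $V=\ell^2+\ell|b^0|$ and $w(z)=\EE_z\exp(-\int_0^{\tau_\Omega}V\,dt)$. Then $0\le w\le1$ and $L^0w=Vw$, so $L^0w^2=|\nabla w|^2+2Vw^2$.

Choose $\chi\in C_0^\infty(\Omega)$ with $\chi\ge0$ and $\chi=1$ on $[1-a,2+a]^2$. By (1.), $L^0\chi$ is bounded, and it is supported in $\Omega_0$. Hence
\[
\int\chi\,(|\nabla w|^2+2Vw^2)\,\varrho=\int(w^2-1)(L^0\chi)\,\varrho\le C\int_{\Omega_0}(1-w).
\]
The level $0$ set $F_P$ lies in $\Omega_0$, so $m_0\ge1-C\int_{\Omega_0}(1-w)$. Together with \eqref{hardy}, these bounds force $\int_{\Omega_0}(1-w)\ge c$. Thus $1-w\ge c'$ on a subset of $\Omega_0$ of area at least $c'$, which implies (2.).
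\end{proof}

\subsection{The curve}
By passing to a subset, we may assume that $S$ lies in an interval $F_0$ of length at most $l/100$. We construct sets $F_0\supset F_1\supset\cdots$, each a finite union of closed dyadic subintervals of $F_0$.

Given $F_{n-1}$, choose a small dyadic length $r_n$. Split $F_{n-1}$ into blocks of length $2r_n$, and discard those that miss $S$. In each remaining block, keep one half for $F_n$ and call the other half a \emph{free interval} of generation $n$.

This can be done with an arbitrarily small loss of capacity. Indeed, let $\nu$ be a measure of finite energy on $S\cap F_{n-1}$. Choose the halves independently and uniformly, and let $\nu'$ be twice the restriction of $\nu$ to the kept halves. The expected mass of $\nu'$ is that of $\nu$, and
\[
\EE\,I_\beta(\nu')\le I_\beta(\nu)+\iint_{|s-t|\le2r_n}|s-t|^{-\beta}\,\nu(ds)\nu(dt).
\]
The last term tends to $0$ with $r_n$. Capacity is continuous along decreasing sequences of compact sets. We can therefore arrange that $r_n\to0$ and that $S'=\bigcap_nF_n\subset S$ has $\capa_\beta S'>0$.

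Put $\ell_n=r_n/16$. On a free interval of generation $n$ with midpoint $s_0$, let the tangent angle be $\vartheta((s-s_0)/\ell_n)$, where $\vartheta$ comes from Lemma~\ref{lem:arc} with $\ell=\ell_n$. Elsewhere on the concentric triple of $F_0$, let the angle be zero. This defines a graph over the real axis. Close it by a smooth arc to a Jordan curve of length $l$. The curve has the following properties.
\begin{enumerate}
\item The parametrization $\gamma$ is $C^\infty$ outside $S'$.
\item Each component of $F_n$ has length at most $2r_n$ and adjoins a free interval of generation $n$. On both sides of it, the curve is horizontal over a length $4\ell_n$.
\item On the graph, $|\gamma(s)-\gamma(t)|$ is at least the length of the horizontal part of $[s,t]$. If $[s,t]$ meets $S'$, this length is at least $|s-t|/3$.
\end{enumerate}
For the last claim, note that an interval meeting $S'$ cannot lie in the interior of a free interval, and only the middle half of a free interval is crumpled.

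\subsection{Divergence of the drift}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $X=X^x$, and let $\sigma$ be the hitting time of $\cM\cup\cC(S')$. By Lemma~\ref{lem:cap} and property (3.), almost surely $\sigma<\infty$ and $X(\sigma)\notin\cM$. By Proposition~\ref{prop:local} and the Yamada--Watanabe coupling, every solution has the law of $X$ up to time $\sigma$. It is therefore enough to prove that
\begin{equation}\label{diverge}
\int_0^\sigma|b(X(t))|\,dt=\infty\quad\text{almost surely}.
\end{equation}

$1^\circ.$ Suppose that \eqref{diverge} fails. After relabelling, there are $t_0,\delta>0$ for which the following event $\mathcal A$ has positive probability: $t_0<\sigma<\infty$; $X_1(\sigma)=X_2(\sigma)$; during $[t_0,\sigma]$ the other particles stay at distance more than $\delta$ from the first two; and
\[
\int_{t_0}^\sigma(1+|b^0(X)|)\,dt<c_0 .
\]
To each component $[s_-,s_+]$ of $F_n$, attach the triangle
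\[
\{s_--2\ell_n\le x_1\le x_2\le s_++2\ell_n\},
\]
taken modulo $l$. Let $T_n$ be the first time after $t_0$ at which $(X_1,X_2)$ lies on a leg of such a triangle. On $\mathcal A$, we have $T_n<\sigma$ for all large $n$, and $T_n\to\sigma$.

We claim that there is $p>0$, independent of $n$, such that
\begin{equation}\label{trial}
\PP[\mathcal A\mid\mathcal G_{T_n}]\le1-p\quad\text{on }\{T_n<\sigma\},
\end{equation}
where $(\mathcal G_t)$ is the filtration. The time $\sigma$ is predictable and $\mathcal A\in\mathcal G_{\sigma-}$. By L\'evy's zero--one law, $\PP[\mathcal A\mid\mathcal G_t]\to1$ on $\mathcal A$ as $t\uparrow\sigma$. So \eqref{trial} gives a contradiction.

$2^\circ.$ We prove \eqref{trial}. Switch off the force exerted on the pair by the other particles as soon as one of them comes within distance $\delta$, or a time $c_0$ has elapsed, or $\sigma$ occurs. This does not change the path on $\mathcal A$ before $\sigma$. The remaining force is bounded in terms of $\delta$ and $N$, and it acts for a time less than $1$. By Girsanov's theorem, it suffices to prove the following for the pair alone: with probability bounded below, it accumulates $\int(1+|b^0|)\,dt\ge c_0$ before a collision in $S'$.

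Rescale space by $\ell_n$ and time by $\ell_n^2$. The integral becomes $\int(\ell_n^2+\ell_n|b^0|)\,dt$. At time $T_n$, one of the two particles is at the midpoint of a horizontal stretch of length $4$, by property (2.).

Suppose first that the gap is less than $1/2$. While both particles are on this stretch, their sum has no drift and their gap has positive drift. With a fixed positive probability, $|B_1+B_2|$ stays below $1/2$ for a unit of time and $B_2-B_1$ reaches $1/2$, where increments are counted from $T_n$. The gap then reaches $1/2$ with both particles still on the stretch. So in either case we may assume that $[x_1,x_2]$ contains a horizontal piece of length $1/2$.

Center the coordinates at an adjoining free interval of generation $n$, which becomes $[-8,8]$. Consider the following polygonal path of configurations. First enlarge $[x_1,x_2]$ until it contains $[-8,8]$. Then move $x_1$ to $-1/2$, and finally move $x_2$ to $5/2$. This path has bounded length and ends on $\overline{\Omega_0}$.

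By property (3.) and Lemma~\ref{lem:arc}(1.), the chord $|\gamma(x_1)-\gamma(x_2)|$ is bounded below on the path and on $\overline{\Omega_0}$. The chord is Lipschitz, so $b^0$ is bounded on a neighborhood of fixed width of these sets, uniformly in $n$. By Girsanov's theorem, the pair follows this neighborhood and reaches $H$ with probability bounded below. Lemma~\ref{lem:arc}(2.) now gives \eqref{trial}. This proves \eqref{diverge} and the first assertion.

$3^\circ.$ For the second assertion, take $S=F_0$ and $r_n=2^{-n^2}|F_0|$, and always keep the left halves. The natural measure on $S'$ satisfies $\nu(I)\le C2^n|I|$ for $r_n\le|I|\le r_{n-1}$. Hence $\capa_\beta S'>0$ for every $\beta<1$.

Choose $\beta_j\uparrow1$ and $\lambda_j<1/2$ with $4\lambda_j^{1+\beta_j}>1$. The arc that Lemma~\ref{lem:arc} constructs for $(\beta_j,\lambda_j)$ also works for every $\beta\le\beta_j$, with $c_0=c_0(\beta,\lambda_j)$. Use each $j$ in infinitely many generations. Given $\beta$, fix $j$ with $\beta_j\ge\beta$ and run the argument above along the corresponding generations.
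\end{proof}

\begin{remark}\label{rem:refl}
Suppose that a normal reflection term on $\partial D$ is added to \eqref{sde}. Lemma~\ref{lem:gap} still applies. By the occupation formula, the gaps then have no local time at $0$ before $\sigma$, so the reflection term vanishes on $[0,\sigma)$. Hence the reflected equation has no solution on these curves either. By \eqref{diverge}, $X$ is not a semimartingale on them, and the principal value in Theorem~\ref{thm:exist} cannot be avoided.
\end{remark}

\end{document}
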